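\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsbsy}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\blambda}{{\boldsymbol{\lambda}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A Short Proof of the Gelfand Model for Wreath Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signed action of $\ZZ_r\wr S_n$ on its symmetric elements, due to Adin,
Postnikov and Roichman, is shown by a short argument to be a Gelfand model.
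Every Young symmetrizer has a positive diagonal entry in this representation,
and a Frobenius-Schur inequality then excludes multiplicities.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

A {\em Gelfand model} for a finite group is a complex representation in which
each irreducible representation occurs exactly once. The notion goes back to
Bernstein, Gelfand and Gelfand~\cite{BGG}. For the symmetric group, models based
on involutions were given by Klyachko~\cite{K}, by Inglis, Richardson and
Saxl~\cite{IRS} and by Kodiyalam and Verma~\cite{KV}; see also~\cite{APR1}.
Adin, Postnikov and Roichman~\cite{APR} found such a model for the wreath product
$\ZZ_r\wr S_n$. In this paper we give a short proof of their theorem, for all
$r$ and $n$ at once.

\medskip

The proof in~\cite{APR} evaluates the character of the model, with cases according
to the parities of $r$ and of the cycle lengths. It compares the result with the sum
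of all irreducible characters, which is found from the Murnaghan-Nakayama rule or
from the colored Robinson-Schensted correspondence. Marberg~\cite{M} deduced the
theorem from~\cite{IRS} by extending a construction of Baddeley~\cite{B}.
Caselli~\cite{C} gave a model with a different action, and Mazorchuk and
Stroppel~\cite{MS} obtained a model by a short reduction to the case $r=1$, which
they quote. That case is proved in~\cite{IRS} by an induction based on the branching
and Pieri rules, and in~\cite{KV} by classifying the orbits of pairs of involutions;
for the latter method in types $B$ and $D$ see~\cite{AB}.

We use none of these results, and do not assume the case $r=1$. Cutting the columns
of a tableau into dominoes gives a basis vector of the model. The Young symmetrizer
of the tableau has a positive diagonal entry at this vector, because all the
contributing terms equal $1$. Hence every irreducible representation occurs.
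By Schur's lemma, the dimension of the model is too small for anything more.
Apart from elementary character theory, the only input is the textbook construction
of the irreducible representations.

Several ingredients have earlier sources. The dimension bound comes from the twisted
Frobenius-Schur indicator of Kawanaka and Matsuyama~\cite{KM}; see also~\cite{BG}.
Writing involutions as monomials in skew variables is an idea of~\cite{KV}.
Antisymmetrizing a matching along the columns of a tableau is a classical device:
it produces the Pfaffian highest weight vectors of invariant theory~\cite{H}, and
related constructions appear in~\cite[Ch.~VII, \S2]{Mac} and~\cite{PW}.
Our contribution is to play one colored computation of this kind
(Lemma~\ref{t.key}) against the dimension bound.

\medskip

The theorem is stated in Subsection~\ref{s.main}. Section~\ref{s.prelim} fixes
notation and recalls the irreducible representations. The dimension bound is proved
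in Section~\ref{s.bound}, and the theorem in Section~\ref{s.proof}.
Section~\ref{s.final} records two known results which follow from the same argument,
and a question.

\subsection{Main Result}\label{s.main}

Let $\omega:=e^{2\pi i/r}$, and realize $G:=\ZZ_r\wr S_n$ as the group of
$n\times n$ monomial matrices whose nonzero entries are powers of $\omega$.
Write $|g|\in S_n$ for the permutation underlying $g\in G$. The group is generated by
$S=\{s_0,\ldots,s_{n-1}\}$, where $s_0:=\operatorname{diag}(\omega,1,\ldots,1)$ and,
for $k>0$, $s_k$ is the matrix of the transposition $(k,k+1)$.

\begin{defn}
Let $I_{r,n}$ be the set of symmetric matrices in $G$, and let $V_{r,n}$ be the
$\QQ$-vector space with basis $\{C_v\mid v\in I_{r,n}\}$. Put
\begin{equation}\label{e.action}
\rho(s_k)C_v:=\sign(k;v)\cdot C_{s_kvs_k}\qquad(0\le k\le n-1,\ v\in I_{r,n}),
\end{equation}
where
$$
\sign(k;v):=
\begin{cases}
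-1,&\text{if $k>0$ and $|v|$ interchanges $k$ and $k+1$;}\\
-1,&\text{if $k=0$, $r$ is even and $v_{11}=\omega^{-1}$;}\\
1,&\text{otherwise.}
\end{cases}
$$
\end{defn}

\begin{theorem}\label{t.model}{\rm \cite[Theorem 1.2]{APR}}
For all $r,n\ge1$, the map $\rho$ extends to a representation of $\ZZ_r\wr S_n$ on
$V_{r,n}$, and $\CC\otimes V_{r,n}$ is a Gelfand model.
\end{theorem}

\section{Preliminaries and Notation}\label{s.prelim}

The {\em colors} $z_g(i)\in\ZZ_r$ of $g\in G$ are defined by
$ge_i=\omega^{z_g(i)}e_{|g|(i)}$, so that
\begin{equation}\label{e.product}
|gh|=|g|\,|h|,\qquad z_{gh}(i)=z_h(i)+z_g(|h|(i)).
\end{equation}
We identify $S_n$ with the permutation matrices and write $D$ for the diagonal
subgroup of $G$. An element $v$ is symmetric exactly when $|v|^2=id$ and $z_v$ is
constant on each cycle of $|v|$. The group acts on $I_{r,n}$ by $v\mapsto gvg^t$,
and
\begin{equation}\label{e.entries}
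(gvg^t)_{|g|(i),|g|(j)}=\omega^{z_g(i)+z_g(j)}\,v_{ij}.
\end{equation}

\medskip

Let $\blambda=(\lambda_0,\ldots,\lambda_{r-1})$ be an {\em $r$-partite partition}
of $n$, that is, a tuple of Young diagrams with $n$ cells in all. A {\em tableau} $T$
of shape $\blambda$ is a bijective filling of the cells by $1,\ldots,n$. We identify
each cell with its entry, and let $f(i)\in[0,r-1]$ be the index of the diagram
containing $i$. Rows and columns are always those of a single diagram. Let $R$ and
$K$ be the subgroups of $S_n$ preserving each row and each column, respectively.
The {\em Young symmetrizer} of $T$ is
$$
y_T:=\sum_{d\in D,\ p\in R,\ q\in K}\theta(d)^{-1}\sgn(q)\,dpq\ \in\CC G,
\qquad\text{where }\ \theta(d):=\prod_{i=1}^n\omega^{f(i)z_d(i)}.
$$

\begin{proposition}\label{t.specht}{\rm (Young, Specht)}
Choose one tableau $T$ of each shape $\blambda$. The left ideals
$S^\blambda:=\CC G\,y_T$ are irreducible, and represent each isomorphism class of
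irreducible $G$-modules once.
\end{proposition}

This is the usual classification, written in terms of left ideals. Indeed, the
stabilizer $H$ of $\theta$ in $S_n$ is the product of the symmetric groups on the
sets $f^{-1}(j)$. The element $c:=\sum_{p,q}\sgn(q)pq$ is a product of ordinary Young
symmetrizers, so the ideals $\CC H\,c$ list the irreducible $H$-modules as the
diagrams vary with $f$ fixed~\cite[Theorem 4.3]{FH}. The element
$e:=\sum_d\theta(d)^{-1}d$ commutes with $H$ and satisfies $de=\theta(d)e$.
Since $y_T=ec$, the module $\CC G\,y_T$ is induced from the $DH$-module
$\theta\otimes\CC H\,c$. Such induced modules, with $\theta$ running over
representatives of the $S_n$-orbits of characters of $D$, list the irreducible
modules of $G=D\rtimes S_n$~\cite[\S8.2, Proposition 25]{Se}.

\section{A Dimension Bound}\label{s.bound}

Entrywise complex conjugation $v\mapsto\bar v$ is an automorphism of $G$. For $\chi$
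in the set $\Irr(G)$ of irreducible characters, put
$$
\epsilon(\chi):=\frac1{\#G}\sum_{v\in G}\chi(v\bar v).
$$
The following lemma is standard~\cite{KM,BG}; we include its proof.

\begin{lemma}\label{t.fs}
We have $\epsilon(\chi)\in\{0,1,-1\}$ for each $\chi\in\Irr(G)$, and
$$
\#\{v\in G\mid v\bar v=g\}=\sum_{\chi\in\Irr(G)}\epsilon(\chi)\chi(g)
\qquad(\forall g\in G).
$$
\end{lemma}

\begin{proof}
Let $\pi$ afford $\chi$. The operator
$P:=\frac1{\#G}\sum_v\pi(v)\otimes\pi(\bar v)$ projects onto the invariants in a
tensor product of two irreducible representations, so it has rank at most $1$ by
Schur's lemma. It commutes with the flip $F$ of the two factors. Since
$\tr(F(X\otimes Y))=\tr(XY)$, we get $\epsilon(\chi)=\tr(FP)$. This is the trace of
an involution on a space of dimension at most $1$.

Replacing $v$ by $hvh^t$ conjugates $v\bar v$ by $h$, because $\bar h^t=h^{-1}$.
The left side of the formula is therefore a class function of $g$, and its inner
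product with $\chi$ is $\overline{\epsilon(\chi)}=\epsilon(\chi)$.
\end{proof}

Since $v\bar v=id$ if and only if $v=v^t$, the case $g=id$ gives

\begin{corollary}\label{t.bound}
$\displaystyle\dim V_{r,n}=\sum_{\chi\in\Irr(G)}\epsilon(\chi)\chi(id)
\le\sum_{\chi\in\Irr(G)}\chi(id)$.
\end{corollary}

\section{Proof of Theorem~\ref{t.model}}\label{s.proof}

\subsection{Part 1: The Action}

We realize $\rho$ by substitutions of variables. Let $A$ be the polynomial ring over
$\QQ$ in the variables $x_{ij}(a)$, where $1\le i\le j\le n$ and $0\le a<r$.
Put $\eta:=(-1)^{r-1}$, and extend the notation to all $i,j$ and all $a\in\ZZ$ by
the rules
\begin{equation}\label{e.rules}
\begin{aligned}
x_{ji}(a)&=-x_{ij}(a),\qquad x_{ij}(a+r)=x_{ij}(a)\qquad(i\ne j),\\
x_{ii}(a+r)&=\eta^a\,x_{ii}(a).
\end{aligned}
\end{equation}
Since $\eta^r=1$, the symbol $x_{ii}(a)$ has period $2r$ in $a$. For $g\in G$ set
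$$
g\cdot x_{ij}(a):=x_{|g|(i),|g|(j)}\big(a+z_g(i)+z_g(j)\big).
$$
The right side does not depend on the integers chosen to represent the colors.
The substitution respects~\eqref{e.rules}, since for $i=j$ it preserves the parity
of $a$. By~\eqref{e.product}, it defines an action of $G$ on $A$ by algebra
automorphisms.

Identify $V_{r,n}$ with a subspace of $A$ by means of the distinct monomials
$$
C_v=\prod_{i\le|v|(i)}x_{i,|v|(i)}\big(z_v(i)\big)\qquad(0\le z_v(i)<r).
$$
By~\eqref{e.entries} and~\eqref{e.rules},
\begin{equation}\label{e.monomial}
g\cdot C_v=\pm\,C_{gvg^t},
\end{equation}
so $V_{r,n}$ is a submodule.

It remains to find the signs for the generators. For $k>0$, the only factor whose
indices $s_k$ puts out of order is $x_{k,k+1}(a)$. The generator $s_0$ can produce a
sign only if $r$ is even, and only through $x_{11}(a)\mapsto x_{11}(a+2)$ with
$a\in\{r-2,r-1\}$. Here $x_{11}(r)=x_{11}(0)$ and $x_{11}(r+1)=-x_{11}(1)$, so the
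sign is $-1$ exactly when $v_{11}=\omega^{-1}$. Thus the action
extends~\eqref{e.action}.

\subsection{Part 2: The Constituents}

Fix $\blambda$ and a tableau $T$ of this shape whose entries increase down each
column. Cut each column into {\em dominoes}, formed by its cells in rows $1$ and $2$,
in rows $3$ and $4$, and so on. A column of odd length has one {\em single} cell left
over.

\begin{defn}
Let $v_T\in I_{r,n}$ be the element whose $2$-cycles are the dominoes of $T$, whose
fixed points are the single cells, and whose colors are $z_{v_T}(i)=f(i)$.
\end{defn}

\begin{lemma}\label{t.key}
Let $v=v_T$, $d\in D$, $p\in R$ and $q\in K$. If $dpq$ fixes $v$ under the action on
$I_{r,n}$, then
$$
dpq\cdot C_v=\theta(d)\sgn(q)\,C_v.
$$
\end{lemma}

\begin{proof}
Passing to the underlying permutations, we have
$$
q\,|v|\,q^{-1}=p^{-1}|v|\,p=:u.
$$
By the first expression, each $2$-cycle of $u$ lies in a column. By the second, it
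joins rows $2k-1$ and $2k$ for some $k$. Hence it is a domino. Since $u$ and $|v|$
have the same number of $2$-cycles, $u=|v|$. So $p$ and $q$ both commute with $|v|$.
They also preserve $f$, so both fix $v$, and therefore $d$ fixes $v$ too.
We examine the three in turn.

\smallskip

(1) The permutation $p$ preserves rows, so it carries the top cell of a domino to the
top cell of a domino. It therefore permutes the factors of $C_v$, and
$p\cdot C_v=C_v$.

\smallskip

(2) The permutation $q$ fixes the single cells, since a column has at most one.
Hence it is a product of elements of two kinds: the exchange of two dominoes in a
column, top with top, which is even and fixes $C_v$; and the transposition of the two
cells of a domino, which is odd and negates $C_v$. Thus $q\cdot C_v=\sgn(q)C_v$.

\smallskip

(3) By~\eqref{e.entries}, $z_d(i)+z_d(j)=0$ for each domino $\{i,j\}$. So $d$ fixes
the corresponding factor of $C_v$, and the domino contributes $1$ to $\theta(d)$.
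For a single cell $i$ we have $2z_d(i)=0$. If $z_d(i)=0$, the same conclusion holds.
Otherwise $r$ is even and $z_d(i)=r/2$. Then $d$ multiplies $x_{ii}(f(i))$ by
$(-1)^{f(i)}=\omega^{f(i)z_d(i)}$, which is the contribution of $i$ to $\theta(d)$.
Thus $d\cdot C_v=\theta(d)C_v$.
\end{proof}

Now consider the coefficient of $C_v$ in $y_T\cdot C_v$, where $v=v_T$.
By~\eqref{e.monomial}, only the triples $(d,p,q)$ for which $dpq$ fixes $v$
contribute. By Lemma~\ref{t.key} each of them contributes $1$, and the identity
triple is among them. Hence $y_T\cdot C_v\ne0$, and
\begin{equation}\label{e.embedding}
S^\blambda=\CC G\,y_T\longrightarrow\CC\otimes V_{r,n},
\qquad y\longmapsto y\cdot C_{v_T}
\end{equation}
is a nonzero homomorphism of $G$-modules.

By Proposition~\ref{t.specht}, every irreducible representation of $G$ therefore
occurs in $\CC\otimes V_{r,n}$. By Corollary~\ref{t.bound}, one copy of each already
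exhausts the dimension. This proves Theorem~\ref{t.model}. \qed

\section{Remarks and Questions}\label{s.final}

\subsection{The Character of the Model}

Theorem~\ref{t.model} forces equality in Corollary~\ref{t.bound}, so
$\epsilon(\chi)=1$ for all $\chi$. Lemma~\ref{t.fs} then yields the character formula
which is used in~\cite{APR} to prove the theorem.

\begin{corollary}
For each $g\in G$,
$$
\tr\rho(g)=\sum_{\chi\in\Irr(G)}\chi(g)=\#\{v\in G\mid v\bar v=g\}.
$$
\end{corollary}

\subsection{Submodules and RSK}

For odd $r$, let the {\em type} of $v\in I_{r,n}$ be the number of fixed points of
$|v|$. For even $r$, let it be the pair counting the fixed points of even color and
those of odd color. By~\eqref{e.entries}, the action of $G$ preserves types.
Define the type of $\blambda$ to be that of $v_T$; it counts the columns of odd length
in the diagrams $\lambda_j$, separately for even and odd $j$ when $r$ is even.
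The embedding~\eqref{e.embedding} places $S^\blambda$ in the span of the elements of
its own type. This recovers a decomposition due to Marberg~\cite{M}; compare~\cite{CF}.

\begin{corollary}
The complex span of the $C_v$ with $v$ of a given type is the direct sum of the
$S^\blambda$ with $\blambda$ of that type, each taken once.
\end{corollary}

By a theorem of Sch\"utzenberger~\cite[Exercise 7.28]{St}, the number of fixed points
of an involution equals the number of odd columns in its Robinson-Schensted shape.
Applied to each color, this shows that the colored Robinson-Schensted shape of $v$ has
the type of $v$. Every shape arises from some symmetric element, so the corollary
implies~\cite[Conjecture 7.1]{APR}, first proved in~\cite{M}.

\subsection{Hecke Algebras}

The model for the Iwahori-Hecke algebra of $S_n$ in~\cite{APR1} is verified by a
deformation argument.

\begin{question}
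Does Lemma~\ref{t.key} have a $q$-analogue which verifies this model directly?
\end{question}

\end{document}
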